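\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\BigO}{\mathcal O}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
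\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{asm}{Assumption}
\renewcommand{\theasm}{\Roman{asm}}
\numberwithin{equation}{section}

\begin{document}

\title[Degenerate unbounded damping]{Sharp resolvent bounds for the wave equation with degenerate unbounded damping}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, up to constants, the high-frequency resolvent norm of the damped wave generator on $\Rd$ for a class of dampings $a$ that may be unbounded, may vanish on singular sets and need not satisfy the geometric control condition. The norm at $\ii\la$ is comparable to the reciprocal of the least value of $1/L+\sup a$ over all tubes of length $L$ and radius $(L/\la)^{1/2}$. The class contains all non-zero polynomial and real-analytic periodic dampings. For every polynomial damping the resolvent grows like a rational power of the frequency, which is zero exactly under geometric control. For every real-analytic damping on a flat torus the sharp decay rate is $t^{-1-2/n}$, where $n$ is the highest order to which the damping vanishes along a closed geodesic.
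\end{abstract}

\maketitle

\section{Introduction}

We study the rate at which solutions of the damped wave equation
\begin{equation}\label{DWE}
u_{tt}(t,x)+2a(x)u_t(t,x)=(\Delta-q(x))u(t,x),\qquad t>0,\quad x\in\Omega,
\end{equation}
lose their energy. Here $\Omega$ is $\Rd$ or a flat torus, $a,q\ge0$, and $q$ is bounded. The damping $a$ may grow at infinity and, at the same time, vanish or be small near sets which are singular or unbounded. The polynomials $x_1^2x_2^2$ and $(x_1x_2-1)^2+x_2^2$ are typical.

The evolution of $(u,u_t)$ is generated by
\begin{equation}\label{G.def}
G=\begin{pmatrix}0&I\\ \Delta-q&-2a\end{pmatrix},
\end{equation}
and decay rates are governed by the resolvent of $G$ on the imaginary axis. The goal of this paper is to compute its norm from the geometry of $a$. For $\la>0$ let
\begin{equation}\label{kappa.def}
\kappa(\la):=\inf_{\ell}\Big(\frac1{|\ell|}+\esssup\Big\{a(x):\ \dist(x,\ell)<\sqrt{|\ell|/\la}\Big\}\Big),
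\end{equation}
where $\ell$ runs through all line segments in $\Rd$ and $|\ell|$ is the length. A beam of frequency $\la$ can stay in the tube appearing in \eqref{kappa.def} for a time of order $|\ell|$. The two terms are thus the rates of escape and of absorption. Our main result, Theorem~\ref{thm:main}, says that no wave does better than the best of these beams:
\begin{equation}\label{main.intro}
\|(G-\ii\la)^{-1}\|\approx\frac1{\kappa(|\la|)},\qquad|\la|\to\infty.
\end{equation}
It holds in every dimension under doubling conditions on $a$. These put no restriction on the shape of the zero set of a polynomial or of an analytic periodic function.

The spectral theory of \eqref{DWE} with unbounded damping was initiated by Freitas, Siegl and Tretter \cite{FST}, who found that the essential spectrum typically fills $(-\infty,0]$ and rules out exponential decay. Gerhat \cite{Gerhat} constructed $G$ for all locally integrable coefficients. Polynomial decay for uniformly positive damping was obtained in \cite{IT,SW} and, in great generality, by Arnal, Gerhat, Royer and Siegl \cite{AGRS}. Uniform positivity makes high frequencies harmless. Without it, boundedness of the resolvent at high frequencies is known in dimension one for regular $a$ tending to infinity \cite{Arnal}, and for $a(x)=|x|^\beta$ \cite{AGRS}. It is suggested in \cite{AGRS} that the geometric control condition should give such a bound in higher dimensions too, and a waveguide with an undamped ray is analyzed there.

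For bounded, uniformly continuous damping the role of geometric control is well understood \cite{RT,BLR,BJ}. When it fails, sharp rates are known for particular geometries; see for instance \cite{AL,Stahn,Sun}, and \cite{Shin} for rough coefficients. Closest to our work is that of L\'eautaud and Lerner \cite{LL}, see also \cite{BZ}. They found the sharp rate $t^{-1-2/n}$ when $a$ behaves like the $n$-th power of the distance to an undamped flat subtorus. We know of no earlier two-sided estimate in dimension $d\ge2$ that does not prescribe the undamped set and the manner in which $a$ vanishes on it.

Formula \eqref{main.intro} settles the question for two natural classes. If $a$ is any non-constant, non-negative polynomial, then $\|(G-\ii\la)^{-1}\|\approx|\la|^\alpha$ with a rational $\alpha\in[0,1)$, given by an explicit minimization problem. One has $\alpha=0$ exactly under geometric control. For constant $q$ the energy decays like $t^{-2}$ for data in $\Ran(G)\cap\Dom(G)$, and $\alpha$ is the exact number of derivatives needed for this rate, see Theorem~\ref{thm:poly}. If $a$ is real-analytic on a flat torus, the rate $t^{-1-2/n}$ holds and is sharp whatever the zero set, with $n$ the highest order of vanishing along a closed geodesic, see Theorem~\ref{thm:torus}.

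To illustrate the effect of unboundedness, consider $a(x)=(x_1x_2-1)^2+x_2^2$ on $\R^2$. This damping is positive at every point. Nevertheless the resolvent grows like $|\la|^{2/9}$, and the responsible waves travel along a valley of $a$ at distance $|\la|^{5/18}$ from the origin.

There are two obstacles to the upper bound in \eqref{main.intro}. Waves might concentrate near the zeros of $a$ on a scale finer than the tubes. Moreover, strong damping can reflect waves instead of absorbing them, so $a$ cannot be replaced by a smaller function. We deal with both by assigning to each point of phase space its own time scale, namely the time after which the corresponding beam has met a unit amount of damping. On that scale the equation is a bounded perturbation of the free Schr\"odinger equation, and a uniqueness theorem for the latter forces absorption. The local estimates are then summed over phase space. The form of the answer is in the spirit of the Fefferman--Phong uncertainty principle \cite{Fef}. The use of limiting models for polynomial coefficients goes back to Helffer and Nourrigat \cite{HN}, and the summation follows the ideas of H\"ormander's metrics \cite[Ch.~18]{Hor} and of Bony and Chemin \cite{BC}.

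Our results concern flat metrics and require Assumption~\ref{asm} below. Some such assumption is needed, see Remark~\ref{rem:strip}. They do not decide whether geometric control suffices for arbitrary bounded measurable damping \cite{BG}.

Section~\ref{sec:G} states the main theorem and reduces it to an estimate for Schr\"odinger operators, which is proved in Section~\ref{sec:S}. Polynomial and analytic dampings are treated in Sections~\ref{sec:poly} and~\ref{sec:torus}. Section~\ref{sec:ex} contains examples.

\subsection{Notation}
The norm and inner product of $L^2$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\langle y\rangle=(1+|y|^2)^{1/2}$. Balls $B(x,r)$ are open. For a locally bounded function $f$ we put
\[
f_r(x):=\esssup_{B(x,r)}|f|.
\]
We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the variables in question, and $X\approx Y$ if $X\lesssim Y\lesssim X$.

For $M\in\N$, $\cS^M$ is the Hilbert space with norm $\|\phi\|_M^2=\sum_{|\alpha|+|\beta|\le M}\|y^\alpha\partial^\beta\phi\|^2$, and $\cS^{-M}\subset\cS'(\Rd)$ is its dual. We use the following standard facts. The embedding $\cS^{-M}\subset\cS^{-M-2}$ is compact, and constant coefficient operators of order at most two are bounded between these spaces. Multiplication by a function in $C_0^\infty$ is bounded on $\cS^{-M}$, and $\e^{\ii s\Delta}$ is a strongly continuous group on it.

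\section{The resolvent of the generator at high frequencies}\label{sec:G}

Until the end of Section~\ref{sec:poly} we take $\Omega=\Rd$. Throughout, $0\le q\in L^\infty$.

\begin{asm}[\emph{Doubling conditions on the damping}]\label{asm}
Let $0\le a\in L^\infty_{\rm loc}(\Rd)$ and suppose that there is $C_0\ge2$ such that
\begin{enumerate}[(I.i)]
\item\label{A1} $a_{2r}(x)\le C_0\,a_r(x)$ for all $x\in\Rd$ and $r>0$;
\item\label{A2} for $r\le1$, every ball $B(x,r)$ contains a ball of radius $r/C_0$ on which $a\ge a_r(x)/C_0$ a.e.;
\item\label{A3} for $r\le1$ and every segment $\ell$, the set $\{x\in\ell: a_r(x)\ge\sup_\ell a_r/C_0\}$ has length at least $|\ell|/C_0$;
\item\label{A4} $\inf_x a_1(x)>0$.
\end{enumerate}
\end{asm}

\begin{remark}\label{rem:class}
The assumption is preserved under sums, positive powers and passage to a comparable function. By Propositions~\ref{prop:poly} and~\ref{prop:analytic} it therefore holds whenever $a\approx\sum_j|f_j|^{\beta_j}$ is a finite sum with $\beta_j>0$, where each $f_j\not\equiv0$ is a polynomial or a real-analytic periodic or quasi-periodic function.
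\end{remark}

Fix $N\in\N$ with $2^N\ge C_0$. Iterating \ref{A1} gives
\begin{equation}\label{growth}
a_R(x')\le C_0\Big(1+\frac{R+|x-x'|}{r}\Big)^Na_r(x),\qquad x,x'\in\Rd,\quad r,R>0.
\end{equation}

Let $\cW$ be the completion of $C_0^\infty(\Rd)$ in the norm $(\|\nabla u\|^2+\|q^{1/2}u\|^2)^{1/2}$, let $\cH=\cW\times L^2$ and $\cD=H^1\cap\Dom(a^{1/2})$. We consider \eqref{G.def} in $\cH$ on the domain
\[
\Dom(G)=\{(u,v)\in\cW\times\cD:\ (\Delta-q)u-2av\in L^2\}.
\]
For real $\la\ne0$, the operator
\[
T(\ii\la)=-\Delta+q+2\ii\la a-\la^2
\]
in $L^2$ is defined by its form on $\cD$. Then $G$ generates a contraction semigroup, and $\ii\la\in\rho(G)$ if and only if $T(\ii\la)$ is boundedly invertible. This is \cite[Thm.~4.2]{Gerhat}, which extends \cite{FST}; see also \cite[Sec.~2]{AGRS}.

The proof of the following theorem is given at the end of Section~\ref{sec:S}.

\begin{theorem}\label{thm:main}
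Let $a$ satisfy Assumption~\ref{asm} and let $\kappa$ be as in \eqref{kappa.def}. There are $\la_0>0$ and $C=C(d,C_0)$ such that, for real $\la$ with $|\la|\ge\la_0$, we have $\ii\la\in\rho(G)$ and
\[
\frac{1}{C\kappa(|\la|)}\le\|(G-\ii\la)^{-1}\|\le\frac{C}{\kappa(|\la|)}.
\]
\end{theorem}

\begin{corollary}\label{cor:GCC}
Let $a$ be continuous and satisfy Assumption~\ref{asm}. Then the norm $\|(G-\ii\la)^{-1}\|$ stays bounded as $|\la|\to\infty$ if and only if the geometric control condition holds:
\begin{equation}\label{GCC}
\inf_{|\ell|=L}\int_\ell a>0\quad\text{for some }L>0.
\end{equation}
\end{corollary}

\begin{proof}
The function $\kappa$ decreases to $\inf_\ell(1/|\ell|+\max_\ell a)$ as $\la\to\infty$. This limit is positive if and only if $\inf_{|\ell|=L}\max_\ell a>0$ for some $L$. Letting $r\to0$ in \ref{A3} shows that $C_0^{-2}|\ell|\max_\ell a\le\int_\ell a\le|\ell|\max_\ell a$.
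\end{proof}

\subsection{Reduction to the quadratic operator function}

\begin{lemma}\label{lem:GT}
Let $\la\in\R\setminus\{0\}$ and $\mu:=\|T(\ii\la)^{-1}\|<\infty$. Then, with an absolute constant,
\[
|\la|\mu\le\|(G-\ii\la)^{-1}\|\lesssim|\la|\mu+|\la|^{-1}.
\]
\end{lemma}

\begin{proof}
For $g\in L^2$ and $u=-T(\ii\la)^{-1}g$ we have $(G-\ii\la)(u,\ii\la u)=(0,g)$. This gives the first inequality.

Now let $\Phi=(u,v)\in\Dom(G)$ and $\Psi=(f,g)=(G-\ii\la)\Phi$, that is,
\begin{equation}\label{system}
v=\ii\la u+f,\qquad(\Delta-q)u-2av-\ii\la v=g.
\end{equation}
Eliminating $u$ gives $T(\ii\la)v=(-\Delta+q)f-\ii\la g$ in the sense of forms on $\cD$. We test this with $w=(T(\ii\la)^*)^{-1}v$. Since $\|w\|\le\mu\|v\|$ and
\[
\|w\|_\cW^2=\la^2\|w\|^2+\Re\langle v,w\rangle\le(\la^2\mu^2+\mu)\|v\|^2,
\]
we obtain $\|v\|\le(2|\la|\mu+\sqrt\mu)\|\Psi\|_\cH$. Next, test the second equation in \eqref{system} with $v$ and take imaginary parts. This yields
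\[
\la(\|u\|_\cW^2-\|v\|^2)=\Im(\langle u,f\rangle_\cW+\langle g,v\rangle).
\]
Hence $\|\Phi\|_\cH^2\le2\|v\|^2+|\la|^{-1}\|\Phi\|_\cH\|\Psi\|_\cH$. It remains to note that $\sqrt\mu\le|\la|\mu+|\la|^{-1}$.
\end{proof}

\section{Schr\"odinger operators with imaginary potentials}\label{sec:S}

In this section $V\ge0$ is locally bounded and satisfies \ref{A1}--\ref{A3} in place of $a$, and $A=-\Delta+\ii V$ is defined by its form. Unless indicated otherwise, constants depend only on $d$ and $C_0$. For $z=(x,\xi)\in\R^{2d}$, $\tau>0$ and $k\ge0$ put
\begin{equation}\label{F.def}
F(z,\tau):=\tau\sup_{|t|\le\tau}V_{\sqrt\tau}(x+2t\xi),\qquad
\gamma(k):=\inf_{\tau>0,\ x\in\Rd,\ |\xi|=k}\frac{1+F(z,\tau)}{\tau}.
\end{equation}

\begin{theorem}\label{thm:S}
There is $C=C(d,C_0)$ such that, whenever $\gamma(k)\ge C$, we have $k^2\in\rho(A)$ and
\[
C^{-1}\gamma(k)\le\|(A-k^2)^{-1}\|^{-1}\le C\gamma(k).
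\]
If \ref{A2} and \ref{A3} hold for all $r>0$, it suffices that $\gamma(k)>0$.
\end{theorem}

In dimension one, precise asymptotics for regular potentials were obtained in \cite{AS}. The proof of Theorem~\ref{thm:S} is given in Section~\ref{ssec:proof}. We fix
\[
M:=(2d+1)(N+1).
\]

\subsection{Two estimates on the unit scale}

\begin{lemma}\label{lem:planch}
If $\langle y\rangle^{-N-d}w\in L^2$, then
\[
\int_{\Rd}\|\e^{-\ii p\cdot y}w\|_{-M}^2\,\dd p\lesssim\|\langle y\rangle^{-N-d}w\|^2.
\]
\end{lemma}

\begin{proof}
Since $M\ge N+2d$, the operator $(1-\Delta)^{d/2}\langle y\rangle^{N+d}$ maps $\cS^M$ boundedly to $L^2$. By duality, with $w_1=\langle y\rangle^{-N-d}w$,
\[
\|\e^{-\ii p\cdot y}w\|_{-M}^2\lesssim\int\langle\eta\rangle^{-2d}|\widehat{w_1}(\eta+p)|^2\,\dd\eta.
\]
Now integrate in $p$.
\end{proof}

\begin{lemma}\label{lem:obs}
Let $0\ne\chi\in C_0^\infty(\Rd)$ and $\eps,\delta>0$. There is $C=C(M,\chi,\eps,\delta)$ such that
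\[
\|v\|_{-M-2}^2\le\eps\|v\|_{-M}^2+C\int_S\|\chi\,\e^{\ii s\Delta}v\|_{-M}^2\,\dd s
\]
for all $v\in\cS^{-M}$ and all measurable $S\subset[-1,1]$ with $|S|\ge\delta$.
\end{lemma}

\begin{proof}
Otherwise there are $v_j$ and $S_j$ such that $\|v_j\|_{-M-2}=1$, $\|v_j\|_{-M}^2\le1/\eps$ and the integrals tend to zero. Along a subsequence, $v_j\to v\ne0$ in $\cS^{-M-2}$. The continuous function $s\mapsto\|\chi\e^{\ii s\Delta}v\|_{-M-2}^2$ then has arbitrarily small integrals over sets of measure at least $\delta$. So it vanishes on a set of positive measure.

Let $B$ be a ball on which $\chi$ has no zeros, and let $\phi\in C_0^\infty(B)$. The function
\[
\zeta\mapsto\widehat v\big(\e^{-\ii\zeta|\eta|^2}\,\overline{\widehat\phi}\,\big)
\]
is holomorphic for $\Im\zeta<0$ and continuous up to the real axis, where it equals $\langle\e^{\ii\zeta\Delta}v,\phi\rangle$. It vanishes on a boundary set of positive measure, hence identically, by the boundary uniqueness theorem of F.~and M.~Riesz. Taking $\zeta=-\ii$, we find that $\e^{\Delta}v=0$ on $B$. But $\e^\Delta v$ is real-analytic. Thus $\e^\Delta v=0$ and $v=0$, a contradiction.
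\end{proof}

\subsection{A time scale adapted to the potential}

Fix $\tau_0\in(0,1]$ and let $\tau_l=4^{-l}\tau_0$, $l\in\N_0$. We define
\[
\tau(z):=\max\{\tau_l:\ F(z,\tau_l)\le1\},\qquad Z_l:=\{z:\tau(z)=\tau_l\}.
\]
This makes sense because $F(z,\tau)/\tau$ is finite and non-decreasing in $\tau$. The sets $Z_l$ are measurable, since $F(\cdot,\tau)$ is lower semicontinuous. The constants in this subsection do not depend on $\tau_0$.

Write $|z|_\tau^2=|x|^2/\tau+\tau|\xi|^2$. For $|t|\le\tau$, the points $x+2t\xi$ and $x'+2t\xi'$ are at distance at most $3\sqrt\tau\,|z-z'|_\tau$. Hence \eqref{growth} gives
\begin{equation}\label{F.shift}
F(z',\tau)\lesssim(1+|z-z'|_\tau)^NF(z,\tau).
\end{equation}

\begin{lemma}\label{lem:tau}
\begin{enumerate}[\upshape i)]
\item For all $z,z'\in\R^{2d}$,
\begin{equation}\label{temperate}
\frac{\tau(z)}{\tau(z')}+\frac{\tau(z')}{\tau(z)}\lesssim\big(1+|z-z'|_{\tau(z)}\big)^N.
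\end{equation}
\item If $\tau(z)<\tau_0$, then $F(z,\tau(z))\gtrsim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Put $\tau=\tau(z)$, $\tau'=\tau(z')$ and $D=1+|z-z'|_\tau$. If $\tau'<\tau$, then $4\tau'\le\tau$ and
\[
1<F(z',4\tau')\le\frac{4\tau'}{\tau}F(z',\tau)\lesssim\frac{\tau'}{\tau}D^N.
\]
If $\tau<\tau'$, then $4\tau\le\tau'$ and
\[
1<F(z,4\tau)\lesssim D^NF(z',4\tau)\le\frac{4\tau}{\tau'}D^N.
\]

ii) Let $r\le1$ and let $\ell\subset\ell'$ be segments with $|\ell'\setminus\ell|<|\ell'|/C_0$. By \ref{A3} applied to $\ell'$, we have $\sup_{\ell'}V_r\le C_0\sup_\ell V_r$. A bounded number of such steps, together with \ref{A1}, gives $F(z,4\tau)\lesssim F(z,\tau)$ for $\tau\le1$. Finally, $F(z,4\tau(z))>1$ if $\tau(z)<\tau_0$.
\end{proof}

The unitary operators
\[
(U_{z,\tau}u)(y):=\tau^{d/4}\e^{-\ii\sqrt\tau\,\xi\cdot y}\,u(x+\sqrt\tau\,y),\qquad U_z:=U_{z,\tau(z)},
\]
move the point $z$ to the origin of phase space and rescale. Although the scale varies with $z$, the resulting local norms recover the $L^2$ norm.

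\begin{lemma}\label{lem:frame}
For all $u\in L^2(\Rd)$,
\[
\|u\|^2\lesssim\int_{\R^{2d}}\|U_zu\|_{-M-2}^2\,\dd z\lesssim\int_{\R^{2d}}\|U_zu\|_{-M}^2\,\dd z\lesssim\|u\|^2.
\]
\end{lemma}

\begin{proof}
The middle inequality is clear. For the last one, choose $\psi_z$ measurably in the unit ball of $\cS^M$ so that $\|U_zu\|_{-M}=|\langle u,U_z^*\psi_z\rangle|$. By duality and the Schur test it suffices to show that
\begin{equation}\label{Schur}
|\langle U_z^*\psi_z,U_{z'}^*\psi_{z'}\rangle|\lesssim\big(1+|z-z'|_{\tau(z)}\big)^{-2d-1},
\end{equation}
and the same with $\tau(z')$ in place of $\tau(z)$. Indeed, the integral of the right-hand side in $z'$ is a constant.

Assume that $\tau=\tau(z)\ge\tau'=\tau(z')$ and put $D=1+|x-x'|/\sqrt\tau+\sqrt{\tau'}|\xi-\xi'|$. Both $\psi_z$ and its Fourier transform have $L^2$ norm $\BigO(R^{-M})$ outside $B(0,R)$. Splitting the inner product along the hyperplane that bisects $x$ and $x'$, or $\xi$ and $\xi'$ on the Fourier side, we see that it is $\BigO(D^{-M})$. Now apply \eqref{temperate} to the pairs $z,z''$ and $z',z''$, where $z''=(x',\xi)$. This gives $\tau\lesssim D^N\tau(z'')\lesssim D^{2N}\tau'$. Therefore
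\[
1+|z-z'|_\tau+|z-z'|_{\tau'}\lesssim D\sqrt{\tau/\tau'}\lesssim D^{N+1},
\]
and \eqref{Schur} follows from the choice of $M$.

For the first inequality we may now assume $u\in\cS(\Rd)$, by density. Take $0\le\theta\in C_0^\infty(\R^{2d})$ supported in the unit ball and equal to $1$ on the ball of radius $1/2$. Put
\[
\Lambda_zz'=\Big(\frac{x'-x}{\sqrt{\tau(z)}},\sqrt{\tau(z)}\,(\xi'-\xi)\Big),\qquad\omega(z')=\int\theta(\Lambda_zz')\,\dd z.
\]
By \eqref{temperate}, $\tau(z)\approx\tau(z')$ whenever $|z-z'|_{\tau(z)}\le1$ or $|z-z'|_{\tau(z')}\le1$. Hence $\omega\approx1$ and $|\partial_x^\alpha\partial_\xi^\beta\omega(z')|\le C_{\alpha\beta}\tau(z')^{(|\beta|-|\alpha|)/2}$. So the symbols $b_z=\theta/(\omega\circ\Lambda_z^{-1})$ form a bounded set in $C_0^\infty(\R^{2d})$, and $\int b_z(\Lambda_zz')\,\dd z=1$ for every $z'$. Integrating this identity against the Wigner function of $u$ gives
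\[
\|u\|^2=\int\langle b_z^{\rm w}U_zu,U_zu\rangle\,\dd z,
\]
where $b_z^{\rm w}$ is the Weyl quantization. The kernels of the $b_z^{\rm w}$ are bounded in $\cS(\R^{2d})$, so the integrand is $\BigO(\|U_zu\|_{-M-2}^2)$.
\end{proof}

\subsection{Proof of the resolvent estimates}\label{ssec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Write $\gamma=\gamma(k)$. We first prove that
\begin{equation}\label{apriori}
\gamma\|u\|\lesssim\|(A-k^2)u\|,\qquad u\in\Dom(A).
\end{equation}
Let $\eps\in(0,1)$ and $K\ge1$ be constants to be chosen. Assume that $\gamma\ge K$ and take $\tau_0=K/\gamma$. Put
\[
f=(A-k^2)u,\qquad h=(-\Delta-k^2)u=f-\ii Vu.
\]
By \eqref{growth}, $V$ has polynomial growth, so $\langle y\rangle^{-N}h\in L^2$. Taking the imaginary part of $\langle f,u\rangle$ gives
\begin{equation}\label{diss}
\|V^{1/2}u\|^2\le\|f\|\|u\|.
\end{equation}
We split the argument into four steps.

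\smallskip\noindent
$\bullet$ \emph{Points of $Z_0$ are far from the energy shell.} Let $z\in Z_0$, and put $p=\sqrt{\tau_0}\,\xi$ and $R=\sqrt{\tau_0}\,\big||\xi|-k\big|$. There is $z'=(x,\xi')$ with $|\xi'|=k$ and $|z-z'|_{\tau_0}=R$. By \eqref{F.def} and \eqref{F.shift},
\[
K=\tau_0\gamma\le1+F(z',\tau_0)\lesssim(1+R)^N.
\]
Thus $R$ is as large as we wish if $K$ is large. The function $v=U_zu$ solves
\[
(-\Delta-2\ii p\cdot\nabla+c)v=\tau_0U_zh,\qquad c=|p|^2-\tau_0k^2,
\]
and $|c|\ge R\max(|p|,R)$. Dividing by $c$, we obtain for $K\ge K(\eps)$
\begin{equation}\label{loc0}
\|U_zu\|_{-M-2}^2\le\eps\|U_zu\|_{-M}^2+C\tau_0^2\|U_zh\|_{-M}^2.
\end{equation}

\smallskip\noindent
$\bullet$ \emph{Points of $Z_l$ with $l\ge1$ are damped.} Fix balls $B_1,\dots,B_J\subset B(0,1)$ such that every ball of radius $1/C_0$ contained in $B(0,1)$ contains one of them. Fix non-zero $\chi_j\in C_0^\infty(B_j)$ with $0\le\chi_j\le1$.

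Let $z\in Z_l$ with $l\ge1$, $\tau=\tau_l$ and $z_s=(x_s,\xi)=(x+2s\tau\xi,\xi)$. By Lemma~\ref{lem:tau}~ii) and \ref{A3}, we have $\tau V_{\sqrt\tau}(x_s)\gtrsim1$ for $s$ in a subset of $[-1,1]$ of measure $\gtrsim1$. By \ref{A2} there is thus $\delta=\delta(d,C_0)>0$ with the following property. If
\[
I(x',\tau):=\{j:\ \tau V(x'+\sqrt\tau\,y)\ge\delta\ \text{for a.e. }y\in B_j\},
\]
then for some $j$ the set $S=\{s\in[-1,1]: j\in I(x_s,\tau)\}$ has measure at least $\delta$.

A direct computation shows that $v(s)=\e^{-\ii s\tau(|\xi|^2+k^2)}U_{z_s,\tau}u$ solves
\[
(\ii\partial_s+\Delta)v=-\tau\,\e^{-\ii s\tau(|\xi|^2+k^2)}U_{z_s,\tau}h.
\]
By Duhamel's formula in $\cS^{-M}$,
\[
\sup_{|s|\le1}\|v(s)-\e^{\ii s\Delta}v(0)\|_{-M}^2\lesssim\tau^2\int_{-1}^1\|U_{z_s,\tau}h\|_{-M}^2\,\dd s.
\]
We apply Lemma~\ref{lem:obs} to $v(0)=U_zu$, $\chi_j$ and $S$, and obtain
\begin{equation}\label{loc1}
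\|U_zu\|_{-M-2}^2\le\eps\|U_zu\|_{-M}^2+C_\eps\int_{-1}^1E(z_s,\tau)\,\dd s,
\end{equation}
where, for $z'=(x',\xi')$,
\[
E(z',\tau):=\tau^2\|U_{z',\tau}h\|_{-M}^2+\sum_{j\in I(x',\tau)}\|\chi_jU_{z',\tau}u\|_{-M}^2.
\]

\smallskip\noindent
$\bullet$ \emph{Integration at a fixed scale.} Let $\tau=\tau_l$ with $l\ge0$, and let $X_l$ be the set of $x'$ with $\tau V_{\sqrt\tau}(x')\le1$. For fixed $|s|\le1$, the map $z\mapsto z_s$ preserves measure. It sends $Z_l$ into $X_l\times\Rd$, because $F(z,\tau)\le1$ on $Z_l$. For $x'\in X_l$, \eqref{growth} gives
\[
|h(y)|^2\lesssim|f(y)|^2+\tau^{-1}\Big\langle\frac{y-x'}{\sqrt\tau}\Big\rangle^NV(y)|u(y)|^2.
\]
For $j\in I(x',\tau)$ we have $\chi_j((y-x')/\sqrt\tau)^2\le\delta^{-1}\tau V(y)$ a.e., and the left-hand side vanishes outside $B(x',\sqrt\tau)$. Lemma~\ref{lem:planch} with $p=\sqrt\tau\,\xi'$ therefore yields
\[
\int_{\Rd}E(z',\tau)\,\dd\xi'\lesssim\tau^{-d/2}\int_{\Rd}\Big\langle\frac{y-x'}{\sqrt\tau}\Big\rangle^{-d-1}\big(\tau^2|f|^2+\tau V|u|^2\big)(y)\,\dd y.
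\]
Integrating over $x'\in X_l$, we get, uniformly for $|s|\le1$,
\begin{equation}\label{scale}
\int_{Z_l}E(z_s,\tau_l)\,\dd z\lesssim\tau_l^2\|f\|^2+\tau_l\|V^{1/2}u\|^2.
\end{equation}

\smallskip\noindent
$\bullet$ \emph{Summation over the scales.} We integrate \eqref{loc0} over $Z_0$ and \eqref{loc1} over $Z_l$, $l\ge1$, and add. The bounds \eqref{scale} form a geometric series. Using Lemma~\ref{lem:frame} and \eqref{diss}, we find
\[
\|u\|^2\le C\eps\|u\|^2+C_\eps\big(\tau_0^2\|f\|^2+\tau_0\|f\|\|u\|\big),
\]
with $C$ independent of $\eps$ and $K$. Choose $\eps=1/(2C)$ and then $K=K(\eps)$. It follows that $\|u\|\lesssim\tau_0\|f\|=K\|f\|/\gamma$, which is \eqref{apriori}.

\smallskip
The adjoint of $A$ is its complex conjugate, so it satisfies \eqref{apriori} as well. Hence $k^2\in\rho(A)$ and $\|(A-k^2)^{-1}\|\lesssim1/\gamma$.

For the opposite bound take any $\tau>0$ and $z$ with $|\xi|=k$. After a rigid motion, $x=0$ and $\xi=(k,0,\dots,0)$. With a fixed non-zero $\chi\in C_0^\infty(-\frac1{2d},\frac1{2d})$ let
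\[
u(y)=\e^{\ii ky_1}\chi\Big(\frac{y_1}{\sqrt\tau+k\tau}\Big)\prod_{j=2}^d\chi\Big(\frac{y_j}{\sqrt\tau}\Big).
\]
Then $\|(-\Delta-k^2)u\|\lesssim\|u\|/\tau$, and $V\le F(z,\tau)/\tau$ a.e.\ on the support of $u$. Taking the infimum over $z$ and $\tau$ gives $\|(A-k^2)^{-1}\|^{-1}\lesssim\gamma$.

The last claim follows by scaling. Replacing $V$ by $t^2V(t\,\cdot)$ and $k$ by $tk$ multiplies both $\gamma$ and $\|(A-k^2)^{-1}\|^{-1}$ by $t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By complex conjugation we may assume $\la>0$. The potential $V=2\la a$ satisfies \ref{A1}--\ref{A3} with the same $C_0$ as $a$. For $k=\la$, the tubes in \eqref{F.def} have length $4\la\tau$ and radius $\sqrt\tau$. Such a tube contains one from \eqref{kappa.def} with $|\ell|=\la\tau$. Conversely, a tube from \eqref{kappa.def} contains one from \eqref{F.def} with $\tau=|\ell|/(4\la)$. Hence
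\begin{equation}\label{gk}
\la\kappa(\la)\le\gamma(\la)\le4\la\kappa(\la).
\end{equation}
By \eqref{growth} and \ref{A4}, $a_r\ge c\min(1,r^N)$ with some $c>0$. So $\la\kappa(\la)\ge c'\la^{2/(N+2)}\to\infty$, and Theorem~\ref{thm:S} applies for large $\la$. Since $q$ is bounded, $T(\ii\la)=A-\la^2+q$ is then invertible, with $\|T(\ii\la)^{-1}\|\approx1/(\la\kappa(\la))$. As $\kappa$ is non-increasing, the term $|\la|^{-1}$ in Lemma~\ref{lem:GT} is negligible, and the claim follows.
\end{proof}

\section{Polynomial damping}\label{sec:poly}

For polynomials, formula \eqref{kappa.def} becomes algebraic and can be combined with an estimate at low frequencies.

\begin{theorem}\label{thm:poly}
Let $a\ge0$ be a polynomial of degree $m\ge1$ on $\Rd$. Then the following hold.
\begin{enumerate}[\upshape i)]
\item There is a rational number $\alpha\in[0,\frac m{m+2}]$ such that $\|(G-\ii\la)^{-1}\|\approx|\la|^\alpha$ for large $|\la|$. It is determined by
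\begin{equation}\label{alpha}
\la^{-\alpha}\approx\inf_{x\in\Rd,\ |e|=1}\ \sum_{j+|\beta|\le m}\Big(\la^{-|\beta|/2}\big|(e\cdot\nabla)^j\partial^\beta a(x)\big|\Big)^{\frac1{1+j+|\beta|/2}},\qquad\la\ge1.
\end{equation}
\item We have $\alpha=0$ if and only if \eqref{GCC} holds.
\item If $q$ is constant, then $\sigma(G)\cap\ii\R=\{0\}$ and, for $s>0$,
\begin{equation}\label{decay}
\|\e^{tG}G(I-G)^{-1-s}\|=\BigO(t^{-1})\ \text{ as }t\to\infty\quad\Longleftrightarrow\quad s\ge\alpha.
\end{equation}
\end{enumerate}
\end{theorem}

Taking $s=1$ in \eqref{decay} shows that the energy is $\BigO(t^{-2})$ for all data in $\Ran(G)\cap\Dom(G)$. For uniformly positive damping this rate was obtained in \cite{AGRS}.

\begin{proposition}\label{prop:poly}
If $f\not\equiv0$ is a polynomial, then $|f|$ satisfies Assumption~\ref{asm}, with \ref{A2} and \ref{A3} valid for all $r>0$.
\end{proposition}

\begin{proof}
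All norms on the polynomials of a given degree are equivalent. Applied to $y\mapsto f(x+ry)$, this gives
\begin{equation}\label{fr}
f_r(x)\approx\max_\beta r^{|\beta|}|\partial^\beta f(x)|,\qquad r\sup_{B(x,r)}|\nabla f|\lesssim f_r(x).
\end{equation}
The first relation implies \ref{A1}. It also implies \ref{A4}, since some derivative of $f$ is a non-zero constant. The second implies \ref{A2}. For \ref{A3}, choose $\beta$ for which $\sup_\ell r^{|\beta|}|\partial^\beta f|$ is largest. The restriction of $\partial^\beta f$ to $\ell$ is a polynomial of bounded degree in one variable. Its modulus is therefore at least half of its maximum on a fixed proportion of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
i) Let $\ell$ have midpoint $x$, direction $e$ and length $L$, and let $r=\sqrt{L/\la}$. By equivalence of norms for the polynomial $(t,y)\mapsto a(x+tLe+ry)$, the supremum in \eqref{kappa.def} is comparable to
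\[
\sum_{j,\beta}L^{j+|\beta|/2}\la^{-|\beta|/2}|(e\cdot\nabla)^j\partial^\beta a(x)|.
\]
For finitely many $c_i,n_i\ge0$ we have
\[
\inf_{L>0}\Big(\frac1L+\sum_ic_iL^{n_i}\Big)\approx\sum_ic_i^{1/(1+n_i)}.
\]
Indeed, $1/L+c_iL^{n_i}\ge c_i^{1/(1+n_i)}$, and we may take for $1/L$ the right-hand side. So $\kappa(\la)$ is comparable to the infimum in \eqref{alpha}.

This infimum is bounded for $\la\ge1$. The terms with $j=0$ and $|\beta|=m$ show that it is $\gtrsim\la^{-m/(m+2)}$. By the Tarski--Seidenberg theorem it is a semialgebraic function of $\la$. Hence it is asymptotic to a constant times a rational power of $\la$, by Puiseux expansion \cite{BCR}. Now apply Theorem~\ref{thm:main}.

ii) This is Corollary~\ref{cor:GCC}.

iii) Let $\la>0$. If $\la^2<q$, then $\Re T(\ii\la)\ge q-\la^2>0$. If $\la^2\ge q$, we use the last claim of Theorem~\ref{thm:S} with $V=2\la a$ and $k^2=\la^2-q$. Since $a_r\gtrsim r^m$ for all $r$, we have $\gamma(k)\gtrsim\la^{2/(m+2)}$. In both cases $T(\ii\la)$ is invertible, and Lemma~\ref{lem:GT} gives $\|(G-\ii\la)^{-1}\|\lesssim|\la|^{-1}$ for small $\la\neq0$.

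If $G$ were invertible, then $G^{-1}(f,0)$ would have second component $f$, and the energy identity would give $2\|a^{1/2}f\|^2\le\|G^{-1}\|\|f\|_\cW^2$. This fails for translates of a fixed bump function, since $a$ is unbounded. Thus $\sigma(G)\cap\ii\R=\{0\}$.

We now use the following case of \cite[Thm.~8.4]{BCT}. Suppose that $G$ generates a bounded semigroup on a Hilbert space and that $\sigma(G)\cap\ii\R=\{0\}$. If $\|(G-\ii\la)^{-1}\|$ is $\BigO(|\la|^{-1})$ at zero and $\BigO(|\la|^s)$ at infinity, with $s>0$, then the left-hand side of \eqref{decay} holds. This proves the implication ``$\Longleftarrow$''.

Conversely, let $0<s<\alpha$. For large $\la$ there is a unit vector $\Phi$ such that $\eps:=\|(G-\ii\la)\Phi\|\lesssim\la^{-\alpha}$, and then
\begin{equation}\label{quasi}
\|\e^{tG}\Phi-\e^{\ii\la t}\Phi\|\le t\eps,\qquad t\ge0.
\end{equation}
The function $\varphi(\zeta)=\zeta(1-\zeta)^{-1-s}$ equals $\int_0^\infty\e^{t\zeta}w(t)\,\dd t$ with $(1+t)w\in L^1$. So \eqref{quasi} gives $\|\varphi(G)\Phi-\varphi(\ii\la)\Phi\|\lesssim\eps$. For $t=c\la^\alpha$ with small $c$ we obtain
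\[
\|\e^{tG}\varphi(G)\Phi\|\ge|\varphi(\ii\la)|(1-t\eps)-C\eps\gtrsim\la^{-s}\approx t^{-s/\alpha},
\]
which is not $\BigO(t^{-1})$.
\end{proof}

\section{Analytic damping on flat tori}\label{sec:torus}

In this section $\Omega=\Rd/\Gamma$ for a lattice $\Gamma$, and $a\ge0$ is real-analytic and not identically zero. The space $\cW$ is now $H^1(\Omega)$ with the energy norm, taken modulo constants if $q=0$. Lemma~\ref{lem:GT} holds with the same proof.

By compactness and analyticity, the order of vanishing of $a$ is bounded on $\Omega$. Let $n\in\N_0$ be the largest integer for which there is a closed geodesic on which all derivatives of $a$ of order less than $n$ vanish. Thus $n=0$ means that no closed geodesic lies in the zero set of $a$.

\begin{theorem}\label{thm:torus}
If $n=0$, then $\|\e^{tG}\|$ decays exponentially. If $n\ge1$, then
\[
\sup_{|s|\le\la}\|(G-\ii s)^{-1}\|\approx\la^{\frac n{n+2}},\quad\la\ge1,\qquad\text{and}\qquad\|\e^{tG}G^{-1}\|\approx t^{-1-\frac2n},\quad t\ge1.
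\]
\end{theorem}

The main point is to verify \ref{A3} on arbitrarily long segments. We need a Bernstein inequality for analytic families. Such inequalities are well known, see for instance \cite{FY}, and we include a short proof.

\begin{lemma}\label{lem:Bern}
Let $P$ be a compact box in a Euclidean space, let $Y=[0,1]\times\T^{k}$, and let $\Psi(p,w)$ be real-analytic near $P\times Y$. Then there is $C$ such that
\[
\max_Y|\nabla_w\Psi(p,\cdot)|\le C\max_Y|\Psi(p,\cdot)|,\qquad p\in P.
\]
\end{lemma}

\begin{proof}
Both maxima are continuous subanalytic functions of $p$, and the first vanishes where the second does. Suppose that their ratio is unbounded. By the curve selection lemma for subanalytic sets \cite{Hir}, there is a real-analytic arc $p(s)$, $0\le s<s_0$, in $P$ along which the ratio is defined for $s>0$ and tends to infinity as $s\to0$. Expanding in $s$, we have $\Psi(p(s),\cdot)=s^j(\Psi_0+\BigO(s))$ in $C^1(Y)$ for some $j$ and some $\Psi_0\not\equiv0$. So the ratio has a finite limit, a contradiction.
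\end{proof}

\begin{proposition}\label{prop:analytic}
Let $g\not\equiv0$ be real-analytic on $\T^D=\R^D/\Z^D$. Let $Q:\Rd\to\R^D$ be linear with dense image in $\T^D$, and put $f=g\circ Q$. Then $|f|$ satisfies Assumption~\ref{asm}.
\end{proposition}

\begin{proof}
We first claim that for every real-analytic $b$ on $\T^D$ there is $C$ such that
\begin{equation}\label{Remez}
\big|\{t\in[0,1]:|b(X+tv)|\ge C^{-1}\max_{0\le t'\le1}|b(X+t'v)|\}\big|\ge C^{-1}
\end{equation}
for all $X\in\T^D$ and $v\in\R^D$. Suppose that this fails with $C=j$ for $(X_j,v_j)$, $j\in\N$. By a diagonal argument we may assume that, for each $\nu\in\Z^D$, the sequence $|\nu\cdot v_j|$ is bounded or tends to infinity. The $\nu$ of the first kind form a primitive sublattice. After a change of coordinates in ${\rm GL}_D(\Z)$, we can therefore write $X_j=(y_j,\theta_j)\in\T^{D-k}\times\T^k$ and $v_j=(\eta_j,\omega_j)$, where $\eta_j$ is bounded and $|\nu\cdot\omega_j|\to\infty$ for all $0\ne\nu\in\Z^k$.

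The functions $\Psi_j(t,\theta)=b(y_j+t\eta_j,\theta)$ on $Y=[0,1]\times\T^k$ are not identically zero. By Lemma~\ref{lem:Bern} and the Arzel\`a--Ascoli theorem, a subsequence of $\Psi_j/\max_Y|\Psi_j|$ converges uniformly to a continuous $\Psi$ with $\max_Y|\Psi|=1$. By Weyl's criterion, the curves $t\mapsto(t,\theta_j+t\omega_j)$ become equidistributed in $Y$. So, for large $j$, they spend a time bounded away from zero in the open set $\{|\Psi|>3/4\}$. At those times,
\[
|b(X_j+tv_j)|\ge\tfrac12\max_Y|\Psi_j|\ge\tfrac12\max_{0\le t'\le1}|b(X_j+t'v_j)|.
\]
This contradicts the choice of $(X_j,v_j)$ and proves \eqref{Remez}.

For $X\in\T^D$, the function $x\mapsto g(X+Qx)$ cannot vanish to infinite order at $0$, since otherwise $g$ would vanish on a dense set. By compactness there is $m$ with $\max_{|\beta|\le m}|\partial^\beta f|\gtrsim1$ on $\Rd$. The Taylor polynomial of degree $m$ of $y\mapsto f(x+ry)$ thus has norm $\gtrsim r^m$, while the remainder is $\BigO(r^{m+1})$ in $C^1(B(0,2))$. Hence there is $r_1\in(0,1]$ such that \eqref{fr} holds for $r\le r_1$, with the maximum taken over $|\beta|\le m$. For these $r$ we obtain \ref{A1}--\ref{A3} as in Proposition~\ref{prop:poly}, using \eqref{Remez} for the derivatives of $f$. For $r\ge r_1$ we have $f_r\approx1$, and the remaining assertions follow.
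\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Put $\alpha=n/(n+2)$ and lift $a$ to $\Rd$. We claim that
\begin{equation}\label{kappa.torus}
\kappa(\la)\gtrsim\la^{-\alpha},\qquad\la\ge1.
\end{equation}
Otherwise there are $\la_j\to\infty$ and segments $\ell_j$ for which both terms in \eqref{kappa.def} are $o(\la_j^{-\alpha})$. Then $|\ell_j|\to\infty$, and for large $j$ the tubes have radius at least $r_j:=\la_j^{-1/(n+2)}$. So $\sup_{\ell_j}a_{r_j}=o(r_j^n)$. By Taylor's formula and equivalence of norms,
\[
r^{|\beta|}|\partial^\beta a(x)|\lesssim a_r(x)+r^{n+1},\qquad|\beta|\le n,\quad r\le1.
\]
Hence $\sup_{\ell_j}|\partial^\beta a|\to0$ for $|\beta|\le n$. Along a subsequence, the midpoints of $\ell_j$ converge in $\Omega$ and their directions converge. We obtain a complete geodesic on which all derivatives of $a$ of order at most $n$ vanish. Its closure is a translate of a subtorus of positive dimension, and so contains a closed geodesic. This contradicts the definition of $n$.

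By Proposition~\ref{prop:analytic}, Theorem~\ref{thm:S}, \eqref{gk} and \eqref{kappa.torus}, we have for large $\la$
\begin{equation}\label{T.torus}
\la^{1-\alpha}\|u\|\lesssim\|(-\Delta+2\ii\la a-\la^2)u\|,\qquad u\in H^2(\Rd).
\end{equation}
Apply this to $\chi(\cdot/R)u$, where $u$ is $\Gamma$-periodic and $0\ne\chi\in C_0^\infty(\Rd)$. Divide by $R^{d/2}$ and let $R\to\infty$. The commutator terms disappear, and we obtain \eqref{T.torus} for $u\in H^2(\Omega)$. As $q$ is bounded, Lemma~\ref{lem:GT} gives $\|(G-\ii\la)^{-1}\|\lesssim|\la|^\alpha$ for large $|\la|$.

The operator $G$ has compact resolvent. It has no eigenvalues on $\ii\R$: for an eigenvector $(u,v)$ the energy identity gives $av=0$, so $v=0$ because $a>0$ a.e., and then $u=0$ in $\cW$. If $n=0$, the resolvent is therefore bounded on $\ii\R$, and the Gearhart--Pr\"uss theorem gives exponential decay. If $n\ge1$, the theorem of Borichev and Tomilov \cite[Thm.~2.4]{BT} turns the bound $\BigO(|\la|^\alpha)$ into $\|\e^{tG}G^{-1}\|\lesssim t^{-1/\alpha}$.

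For the lower bounds let $n\ge1$, so that $d\ge2$. Take a closed geodesic, of length $L_0$, as in the definition of $n$. A neighborhood of it is isometric to $(\R/L_0\Z)\times\{x'\in\R^{d-1}:|x'|<r_0\}$, and $a\lesssim|x'|^n$ there. For large $\la\in2\pi\N/L_0$ put $r=\la^{-1/(n+2)}$ and $u=\e^{\ii\la x_1}\chi(x'/r)$, where $0\neq\chi\in C_0^\infty(\R^{d-1})$. Then
\[
\|T(\ii\la)u\|\lesssim(r^{-2}+\la r^n+1)\|u\|\lesssim\la^{1-\alpha}\|u\|.
\]
By Lemma~\ref{lem:GT}, $\|(G-\ii\la)^{-1}\|\gtrsim\la^\alpha$ for these $\la$, which proves the first assertion.

Finally, choose a unit vector $\Phi$ with $\eps=\|(G-\ii\la)\Phi\|\lesssim\la^{-\alpha}$. From \eqref{quasi} and the identity $\ii\la G^{-1}\Phi=\Phi-G^{-1}(G-\ii\la)\Phi$ we get
\[
\la\|\e^{tG}G^{-1}\Phi\|\ge1-t\eps-\|G^{-1}\|\eps.
\]
Given $t\ge1$, take $\la\in2\pi\N/L_0$ comparable to a large constant times $t^{1/\alpha}$. Then $\|\e^{tG}G^{-1}\|\gtrsim t^{-1/\alpha}$.
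\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Examples on $\R^2$}

In the first example the undamped set is singular. In the second it is empty.

\begin{proposition}
The exponent $\alpha$ in Theorem~\ref{thm:poly} is
\begin{enumerate}[\upshape i)]
\item $\alpha=l/(2k+l+1)$ for $a(x)=x_1^{2k}x_2^{2l}$ with $0\le k\le l$ and $l\ge1$;
\item $\alpha=2/9$ for $a(x)=(x_1x_2-1)^2+x_2^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) The segment of length $L\ge1$ on the $x_1$-axis centered at $0$ gives $\kappa(\la)\lesssim1/L+L^{2k}(L/\la)^l$. The choice $L=\la^{l/(2k+l+1)}$ yields the upper bound for $\kappa$. For the lower bound we use \eqref{alpha}. If $|e_1|\ge1/2$, the term with $j=2k$ and $\beta=(0,2l)$ is $\gtrsim\la^{-l/(2k+l+1)}$. Otherwise $|e_2|\ge1/2$, and the term with $j=2l$ and $\beta=(2k,0)$ is $\gtrsim\la^{-k/(2l+k+1)}$, which is at least as large.

ii) Let $f(x)=x_1x_2-1$. Suppose that the expression in \eqref{kappa.def} is at most $s\ll1$ for some segment. After shortening it we may assume that its length is $1/s$. Let $x$ be its midpoint and $e$ its direction. The polynomials $x_2+te_2$ and $f(x+te)$ are $\BigO(s^{1/2})$ for $|t|\le1/(2s)$. Therefore
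\[
|e_2|\lesssim s^{3/2},\quad|e_1e_2|\lesssim s^{5/2},\quad|x_1e_2+x_2e_1|\lesssim s^{3/2},\quad|x_1x_2|\approx1.
\]
It follows that $|e_1|\approx1$ and $1/|x_1|\lesssim s^{3/2}+|x_1|s^{5/2}$, so $|x_1|\gtrsim s^{-5/4}$. Moving across the tube in the $x_2$-direction gives $|x_1|(s\la)^{-1/2}\lesssim s^{1/2}$. Hence $s\gtrsim\la^{-2/9}$.

Conversely, let $s=\la^{-2/9}$ and $X=s^{-5/4}=\la^{5/18}$. Take the segment of length $1/s$ that is tangent to $\{f=0\}$ at its midpoint $(X,1/X)$. On the corresponding tube,
\[
|f|\lesssim(sX)^{-2}+X(s\la)^{-1/2}\lesssim s^{1/2},\qquad|x_2|\lesssim s^{1/2}.
\]
Thus $\kappa(\la)\lesssim s$.
\end{proof}

\subsection{Examples on tori}

Let $\Omega=\R^3/(2\pi\Z)^3$. The damping
\[
a(x)=(\sin x_1\sin x_2\sin x_3)^2
\]
vanishes to order four along the coordinate axes, and to higher order only at isolated points. So $n=4$ and $\|\e^{tG}G^{-1}\|\approx t^{-3/2}$.

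The damping $a(x)=(\cos x_1+\cos x_2+\cos x_3)^2$ vanishes exactly to second order on a smooth curved surface. This surface contains the closed geodesic $t\mapsto(t,\pi-t,\pi/2)$. So $n=2$ and the sharp rate is $t^{-2}$.

\begin{remark}\label{rem:strip}
Formula \eqref{main.intro} does not extend to all dampings. If $a$ is the characteristic function of a strip in a two-dimensional torus, then $\kappa(\la)\approx\la^{-1}$. But the resolvent norm is at least of order $\la^{3/2}$ along a sequence, because of reflection at the edge of the strip; see the appendix by Nonnenmacher in \cite{AL}, and \cite{Stahn}. Here \ref{A1} fails.
\end{remark}

\end{document}
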